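\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{cons}[prop]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\mas}{\langle\alpha_1,\ldots,\alpha_n\rangle}
\newcommand{\mg}{\mathrm{mg}}

\title{Massey products of prescribed order and value in moment-angle manifolds}
\author{Claude}
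\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grbi\'c and Linton produced higher Massey products in moment-angle complexes by deleting stars from a join. We show that, for arbitrary non-zero classes over a field, the deletions can be chosen so that the multigraded product is a single non-zero class. The same holds for the ordinary product after a simplicial multiwedge, and it can fail without one. We then prove that for $n\geqslant5$ the sets occurring as $n$-Massey products in moment-angle manifolds are exactly the non-empty Diophantine sets. Finally, non-trivial Massey products of every order occur over $3$-dimensional polytopes, even Pogorelov ones. The bounds $5$ and $3$ are sharp.
\end{abstract}
\maketitle

\section{Introduction}

A simplicial complex $\K$ on $m$ vertices determines a subspace $\cZ_\K$ of the polydisc $(D^2)^m$, its moment-angle complex. When $\K$ is dual to the boundary of a simple polytope $P$, this space is a closed manifold $\cZ_P$. Its cohomology ring is described by the full subcomplexes $\K_J$. We ask how complicated its Massey products can be, and how small the dimension of $P$ can be when they have high order.

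Non-trivial triple products were found by Baskakov~\cite{Bas} and studied systematically by Denham and Suciu~\cite{DS}; see \cite{BK} for recent families. Products of every order were constructed by Limonchenko~\cite{L1,L2} and by Buchstaber and Limonchenko~\cite{BL}, on particular classes and with a single value. The most general construction is that of Grbi\'c and Linton~\cite{GL}. Their main theorem takes complexes $\K^1,\ldots,\K^n$, none of them a simplex, and obtains a non-trivial $n$-Massey product by star deletions in $\K^1*\cdots*\K^n$. They also show how to make the indeterminacy non-zero, without determining it. These constructions have since been applied to Milnor fibres~\cite{Su,IN}.

Two notions of product have to be kept apart. For classes supported on $J_1,\ldots,J_n$, the calculations in \cite{GL} use defining systems whose entry $a_{i,k}$ is supported on $J_i\cup\cdots\cup J_k$. We call the resulting set the multigraded product. The ordinary product allows all defining systems, and for $n\geqslant4$ it may be trivial when the multigraded one is not. Example~\ref{ex:fail} shows that this happens for every $n\geqslant4$ in the basic example common to \cite{L1} and \cite{GL}. In this paper a Massey product is the ordinary one unless we say otherwise.

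Our first result, Theorem~\ref{thm:join}, strengthens the main theorem of \cite{GL}. Given any complexes $\K^i$ and any non-zero classes $\alpha_i\in\rH^{p_i}(\K^i_{J_i})$ over a field, we find star deletions for which the multigraded product consists of exactly one class, and this class is non-zero. Over $\Z$ the same holds for suitable classes in any $\K^i$ that are not simplices. After a simplicial multiwedge, the ordinary product is this single class. One would like to omit the multiwedge, but Proposition~\ref{prop:eight} shows that no choice of star deletions achieves this in general.

Next we determine which sets are Massey products. A subset of $\kk^r$ is Diophantine if it is a coordinate projection of the solution set of finitely many polynomial equations over the coefficient ring $\kk$. Theorem~\ref{thm:universal} says that, for each $n\geqslant5$, a non-empty subset of $\kk^r$ is an $n$-Massey product in a moment-angle manifold if and only if it is Diophantine. For instance, the set of primes is an integral $5$-Massey product. The statement fails for $n\leqslant4$ when $\kk$ is infinite, but triviality of integral $4$-Massey products is already undecidable. The closest result we know is Milivojevi\'c's~\cite{Mil}, that higher Massey products in a differential graded algebra can become trivial under field extension. Our encoding of equations by incidences follows the method of von Staudt, as used by Mn\"ev~\cite{Mn}.

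In the families of \cite{L1,L2,BL,GL}, the dimension of the polytope grows with the order of the product. In dimension three, Zhuravleva~\cite{Zh} found triple products for all Pogorelov polytopes, that is, bounded right-angled hyperbolic polytopes. The highest order we know of in the literature for this dimension is four, for the dodecahedron~\cite{BGLV}. Theorem~\ref{thm:pogorelov} gives, for every $n$, a Pogorelov polytope whose moment-angle manifold has non-trivial Massey products of all orders from $3$ to $n$, for any $\kk$. A multiwedge would raise the dimension, so the proof controls all defining systems directly, by a connectivity argument in planar graphs.

\section{Preliminaries}

Throughout, $\kk$ is a field or $\Z$, and $n\geqslant3$. Simplicial complexes are finite and have no ghost vertices.

\subsection{Moment-angle complexes}

Let $R(\K)$ be the graded commutative algebra with generators $u_v$ of degree $1$ and $t_v$ of degree $2$ for each vertex $v$. Its relations are $u_v^2=t_v^2=u_vt_v=0$ and $\prod_{v\in\sigma}t_v=0$ for $\sigma\notin\K$, and its differential is given by $du_v=t_v$.

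\begin{theorem}[{\cite[Theorem 1.1]{Fr}}]
The singular cochain algebra of $\cZ_\K$ is connected to $R(\K)$ by quasi-isomorphisms of differential graded algebras.
\end{theorem}

Write $t_v=e_vu_v$, where the $e_v$ are further exterior variables of degree $1$. Then $R(\K)$ has a basis of monomials $e_\sigma u_I$ with $\sigma\in\K$ and $\sigma\subset I$. We call $I$ the \emph{multidegree} of such a monomial. Elements whose multidegrees meet have product zero. In multidegree $I$ the differential is left multiplication by $\sum_{v\in I}e_v$. So this part of $R(\K)$ is the augmented cochain complex of $\K_I$, with $e_\sigma u_I$ corresponding to the basis cochain $\chi_\sigma$. This gives Hochster's formula $H^*(\cZ_\K)\cong\bigoplus_I\rH^*(\K_I)$.

The \emph{star deletion} at a simplex $\sigma$ removes all simplices containing $\sigma$. A subcomplex of $\K^1*\cdots*\K^n$ containing every $\K^i$ is obtained by star deletions at its minimal missing simplices, each of which meets at least two factors.

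\subsection{Massey products}

Put $\bar a=(-1)^{1+\deg a}a$. A \emph{defining system} for classes $\alpha_1,\ldots,\alpha_n$ consists of homogeneous elements $a_{i,k}$, for $1\leqslant i\leqslant k\leqslant n$ and $(i,k)\neq(1,n)$, of degree $\sum_{s=i}^k\deg\alpha_s-(k-i)$, such that $a_{i,i}$ represents $\alpha_i$ and
\begin{equation}\label{eq:ds}
da_{i,k}=\sum_{r=i}^{k-1}\bar a_{i,r}\,a_{r+1,k}.
\end{equation}
The right hand side for $(i,k)=(1,n)$ is the \emph{associated cocycle}, and its class is the \emph{value} of the system. The product $\mas$ is the set of all values. It is \emph{non-trivial} if it is non-empty and does not contain $0$.

We use three standard facts~\cite{Kr,May}. Quasi-isomorphisms preserve the product. The representatives $a_{i,i}$ may be fixed in advance. If a coboundary is added to one entry, then the entries indexed by larger intervals can be corrected to give a defining system with the same value. The corrections are products with existing entries, so they respect multidegrees.

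\begin{defn}
Let $\alpha_i\in\rH^{p_i}(\K_{J_i})$ for disjoint non-empty sets $J_i$. A defining system is \emph{multigraded} if each $a_{i,k}$ has multidegree $J_i\cup\cdots\cup J_k$. The set of values of such systems is denoted by $\mas_\mg$.
\end{defn}

If $\K$ is a full subcomplex of $\cL$, then $R(\K)$ is a retract of $R(\cL)$. So a non-trivial product for $\K$ remains non-trivial for $\cL$. Multigraded products are the same for both.

For positive integers $w_v$, the \emph{simplicial multiwedge} $\K(w)$ of \cite{BBCG} replaces each vertex $v$ by a block of $w_v$ vertices, and each minimal non-face by the union of its blocks. It was first applied to Massey products in \cite{L2}.

\begin{lemma}\label{lem:wedge}
For every $\K$ there are weights $w$ and an isomorphism of $\kk$-modules $H^*(\cZ_\K)\to H^*(\cZ_{\K(w)})$ that takes each multigraded product onto the ordinary product of the image classes. There is also a simple polytope $P$ and an injection $H^*(\cZ_\K)\to H^*(\cZ_P)$ with this property.
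\end{lemma}

\begin{proof}
Regrade $R(\K)$ by $\deg u_v=2w_v-1$ and $\deg t_v=2w_v$, which changes no signs. Map it to $R(\K(w))$ by
\[
u_v\mapsto u_{v,1}t_{v,2}\cdots t_{v,w_v},\qquad t_v\mapsto t_{v,1}t_{v,2}\cdots t_{v,w_v}.
\]
Filter both sides by the number of $v$ for which $t_v$, or its image, divides a monomial. The associated graded map is a sum over $\sigma\in\K$ of tensor products over $v\notin\sigma$ of the quasi-isomorphisms $\Lambda[u_v]\to R(\partial\Delta^{w_v-1})$. So the map is a quasi-isomorphism.

Number the vertices $1,\ldots,m$ and take $w_v=(m+1)2^v$. The new degree of $e_\sigma u_I$ is $2\sum_{v\in I}w_v-|I\setminus\sigma|$, and this number determines $I$. Hence every defining system in the regraded algebra is multigraded.

For the last claim, take the boundary of the simplex on the vertices of $\K$ and one more vertex. Stellar subdivisions at the minimal non-faces of $\K$ give a polytopal sphere with $\K$ as a full subcomplex. Apply the first claim to this sphere, whose multiwedges are polytopal by \cite[Theorem 2.4]{BBCG}.
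\end{proof}

\subsection{Defining systems on graphs}\label{sec:graphs}

A \emph{coloured graph} is a simple graph with vertex set $J_1\sqcup\cdots\sqcup J_n$, together with a $\kk$-valued function $f$ on the vertices that is constant along edges inside each $J_s$. Vertices of $J_s$ have \emph{level} $s$. The restriction of $f$ to $J_s$ defines $\alpha_s\in\rH^0(\K_{J_s})$, where $\K$ is the graph or any complex with this $1$-skeleton. We write \eqref{eq:ds} in terms of triangular matrices, in the spirit of \cite{May,Dw}.

Let $\Lambda$ be the exterior algebra on the $u_v$. Let $\pi_v$ be the projection onto the span of the monomials divisible by $u_v$. It is a derivation of $\Lambda$ of degree zero.

\begin{lemma}\label{lem:flat}
Suppose that $0\in\mas$. Then there are $m_{i,k}(v)\in u_v\Lambda$ of degree $|J_i|+\cdots+|J_k|$, for $1\leqslant i\leqslant k\leqslant n$, with the following properties. The element $m_{k,k}(v)$ is $f(v)u_{J_k}$ for $v\in J_k$ and zero otherwise. The strictly upper triangular matrices $M(v)$ with $(i-1,k)$ entry $m_{i,k}(v)$ satisfy
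\begin{equation}\label{eq:flat}
\pi_vM(w)-\pi_wM(v)=M(v)M(w)-M(w)M(v)
\end{equation}
for every edge $vw$.
\end{lemma}

\begin{proof}
Choose $a_{i,k}$ satisfying \eqref{eq:ds} for all pairs, including $(1,n)$. The differential is injective on the span of the $u_I$ with $I\neq\varnothing$. So by induction on $k-i$, no $a_{i,k}$ has a term free of the variables $e_v$. Let $\sum_ve_vm_{i,k}(v)$ be its part that is linear in these variables. Moving $e_w$ past $m_{i,r}(v)$ cancels the sign in $\bar a_{i,r}$. The coefficient of $e_ve_w$ in \eqref{eq:ds} therefore gives \eqref{eq:flat}.
\end{proof}

In the multigraded case $m_{i,k}(v)=\mu_{i,k}(v)\,u_{J_i}\cdots u_{J_k}$. Here a vertex $v$ of level $s$ has scalars $\mu_{i,k}(v)$ for $i\leqslant s\leqslant k$, and $\mu_{s,s}(v)=f(v)$. For any $v,w$ of levels $s,t$ with $i\leqslant s\leqslant t\leqslant k$, put
\[
\delta_{i,k}(v,w)=\mu_{i,k}(w)-\mu_{i,k}(v)-\sum_{r=s}^{t-1}\mu_{i,r}(v)\,\mu_{r+1,k}(w).
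\]
By the same calculation, the scalars give a multigraded defining system exactly when $\delta_{i,k}$ vanishes on edges for all $(i,k)\neq(1,n)$. The value is then the class of the $1$-cochain $-\delta_{1,n}$, for any choice of $\mu_{1,n}$. If $\delta_{1,n}$ also vanishes on edges, we call the scalars a \emph{solution}.

Let $\varepsilon_0,\ldots,\varepsilon_n$ be the standard basis of $\kk^{n+1}$. The scalars at a vertex $v$ of level $s$ are equivalent to a complement
\[
C(v)=\Bigl\{\xi\in\kk^{n+1}\ \Bigm|\ \xi_{i-1}=\sum_{k\geqslant s}\mu_{i,k}(v)\xi_k\ \text{ for }1\leqslant i\leqslant s\Bigr\}
\]
of the span of $\varepsilon_0,\ldots,\varepsilon_{s-1}$. Substitution shows that all $\delta_{i,k}(v,w)$ vanish if and only if $C(w)\subset C(v)$. An upper unitriangular matrix $g$ preserves such inclusions, and adds $g_{s-1,s}$ to $f$ on level $s$. Diagonal matrices rescale $f$ on each level.

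\section{Single-valued Massey products via star deletion}

\subsection{A construction for arbitrary classes}

We keep only one cycle of each factor in contact with the other factors.

\begin{defn}
A \emph{carrier} of $\alpha\in\rH^p(\K_J)$, $p\geqslant0$, is a $p$-dimensional subcomplex $D\subset\K_J$ with a $p$-simplex $\sigma$, such that $\alpha$ restricts to a generator of $\rH^p(D)\cong\kk$ and $\rH^p(D\setminus\{\sigma\})=0$.
\end{defn}

Over a field every non-zero class has a carrier. Indeed, take a cycle $z$ of minimal support with $\alpha(z)\neq0$, and let $D$ be generated by its support. A non-zero $p$-cycle of $D$ killed by $\alpha$ could be used to shrink the support. So $z$ spans the $p$-cycles of $D$, and any $\sigma$ will do. Over $\Z$, a complex that is not a simplex has a minimal non-face $J$, and the sphere $\K_J$ is a carrier of its generator.

\begin{cons}\label{cons:join}
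Let $\alpha_i\in\rH^{p_i}(\K^i_{J_i})$ have carriers $(D_i,\sigma_i)$. Let $\K'$ consist of the simplices $\tau_1\cup\cdots\cup\tau_n$ of $D_1*\cdots*D_n$ such that
\begin{equation}\label{eq:stair}
\tau_i=\sigma_i\ \Longrightarrow\ \tau_k\subset\sigma_k
\end{equation}
for all $i<k$ with $(i,k)\neq(1,n)$. Put $\K=\K'\cup\K^1\cup\cdots\cup\K^n$.
\end{cons}

The pattern of pairs $(i,k)$ comes from \cite{L1,GL}. We compare $R(\K)$ with a small algebra that isolates it. Let $\cB$ be the graded commutative algebra generated by cocycles $a_i,a_i'$ and elements $c_i$ with $dc_i=a_i'-a_i$, where $a_i$ has the degree of $\alpha_i$ in $H^*(\cZ_\K)$. Its relations are all products of two generators with the same index, and $a_ia_k'=0$ for $i<k$, $(i,k)\neq(1,n)$. Let $\cB_{i,k}$ be spanned by the monomials with index set $\{i,\ldots,k\}$.

\begin{lemma}\label{lem:model}
The classes $[a_1],\ldots,[a_n]$ have a defining system with $a_{i,k}\in\cB_{i,k}$. All such systems have the same value $\pm[a_1c_2\cdots c_{n-1}a_n']$, which generates $H^*(\cB_{1,n})\cong\kk$.
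\end{lemma}

\begin{proof}
Put $a_{i,k}=a_ic_{i+1}\cdots c_k$. Induction on $k>i$ gives
\begin{equation}\label{eq:model}
da_{i,k}=\sum_{r=i}^{k-1}\bar a_{i,r}\,a_{r+1,k}-\bar a_{i,k-1}\,a_k'.
\end{equation}
The last term is zero unless $(i,k)=(1,n)$. So this is a defining system with the stated value.

Let $i<k$ and $(i,k)\neq(1,n)$. The monomials containing $a_i$ span a subcomplex of $\cB_{i,k}$ with the acyclic tensor factor $c_k\mapsto-a_k$. The quotient has the acyclic tensor factor $c_i\mapsto a_i'$. Thus $\cB_{i,k}$ is acyclic. Two defining systems can therefore be made equal, in order of increasing $k-i$, by adding coboundaries. So they have the same value.

The only non-zero monomial of $\cB_{1,n}$ containing $a_1a_n'$ is the cocycle $a_1c_2\cdots c_{n-1}a_n'$. The quotient by its span is acyclic by the argument just given.
\end{proof}

Write $R_{i,k}$ for the part of $R(\K)$ of multidegree $J_i\cup\cdots\cup J_k$.

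\begin{prop}\label{prop:retract}
There are cochain maps $\psi\colon\cB_{i,k}\to R_{i,k}$ and $\varphi\colon R_{i,k}\to\cB_{i,k}$, compatible with products, such that $\varphi\psi$ is the identity and $\psi(a_i)$ represents $\alpha_i$.
\end{prop}

\begin{proof}
Put $D_i^-=D_i\setminus\{\sigma_i\}$. Choose representatives $\psi(a_i)$ and $\psi(a_i')$ of $\alpha_i$ that vanish on $D_i^-$ and on $\sigma_i$, respectively. Choose $\psi(c_i)$ with coboundary $\psi(a_i')-\psi(a_i)$.

Take a cycle $z+z'$ of $D_i$ on which $\alpha_i$ is $1$, where $z$ is a multiple of $\sigma_i$ and $z'$ is a chain of $D_i^-$. For a cochain $b$ of $\K^i_{J_i}$, put
\[
\varphi(b)=\begin{cases}b(z)a_i+b(z')a_i'&\text{in dimension }p_i,\\-b(\partial z)c_i&\text{in dimension }p_i-1,\\0&\text{otherwise.}\end{cases}
\]
This is a cochain map. The composite $\varphi\psi$ fixes $a_i$ and $a_i'$, and hence also $c_i$.

We check that tensor products of these maps pass to the quotients. Let $\tau_i$ and $\tau_k$ lie in the supports of $\psi(a_i)$ and $\psi(a_k')$, with $i<k$. If $\tau_i\cup\tau_k\in\K$, then it lies in $\K'$, so $\tau_i=\sigma_i$ and $\tau_k\not\subset\sigma_k$. This forces $(i,k)=(1,n)$, and so $\psi$ is well defined.

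The map $\varphi$ sends $\chi_{\sigma_s}$ to a multiple of $a_s$. It sends the other $p_s$-simplices of $D_s$ to multiples of $a_s'$, the facets of $\sigma_s$ to multiples of $c_s$, and all other simplices to zero. So if $\varphi(\chi_{\tau_i})\cdots\varphi(\chi_{\tau_k})\neq0$ in $\cB$, then $\tau_i\cup\cdots\cup\tau_k\in\K'$. Thus $\varphi$ is well defined, and it factors through restriction to $\K'$.
\end{proof}

\begin{prop}\label{prop:single}
The set $\mas_\mg$ consists of one non-zero class.
\end{prop}

\begin{proof}
Put $J=J_1\cup\cdots\cup J_n$ and $q=p_1+\cdots+p_n+1$. By Lemma~\ref{lem:model} and Proposition~\ref{prop:retract}, the product is a non-empty subset of $\rH^q(\K_J)$, and $\varphi$ takes all its elements to the same generator of $\kk$.

We show first that $\rH^q(\K')$ is cyclic. Let $\cL_s\subset D_s*\cdots*D_n$ be defined by \eqref{eq:stair} for all $s\leqslant i<k\leqslant n$, with no exception. For $s<n$, the simplices of $\cL_s$ outside $D_s^-*\cL_{s+1}$ are the unions of $\sigma_s$ with arbitrary faces of $\sigma_{s+1}\cup\cdots\cup\sigma_n$. They span an acyclic complex. Hence
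\[
\rH^q(\cL_1)\cong\rH^q(D_1^-*\cdots*D_{n-1}^-*D_n).
\]
This group is zero by the K\"unneth formula, since $\rH^j(D_i^-)=0$ for $j\geqslant p_i$.

The simplices of $\K'\setminus\cL_1$ are those with $\tau_1=\sigma_1$, $\tau_n\not\subset\sigma_n$ and $\tau_i\in\partial\sigma_i$ for $1<i<n$. Therefore $H^q(\K',\cL_1)\cong\rH^{p_n}(D_n)\cong\kk$, and $\rH^q(\K')$ is cyclic. It follows that the surjection $\rH^q(\K')\to\kk$ induced by $\varphi$ is an isomorphism. So all values agree on $\K'$.

All values vanish on $W=\bigsqcup_i\K^i_{J_i}$, since every simplex in the support of an associated cocycle meets two factors. Now $\K_J=\K'\cup W$ and $\K'\cap W=\bigsqcup_iD_i$. The restriction $H^{q-1}(W)\to H^{q-1}(\bigsqcup_iD_i)$ is onto, because $q-1\geqslant\dim D_i$ and $\alpha_i$ generates $\rH^{p_i}(D_i)$. By the Mayer--Vietoris sequence, a class in $\rH^q(\K_J)$ is determined by its restrictions to $\K'$ and $W$.
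\end{proof}

Together with Lemma~\ref{lem:wedge}, this proves our first theorem.

\begin{theorem}\label{thm:join}
Let $\alpha_i\in\rH^{p_i}(\K^i_{J_i})$, $1\leqslant i\leqslant n$, be arbitrary non-zero classes over a field with $p_i\geqslant0$, or integral classes with carriers. Such classes exist whenever no $\K^i$ is a simplex. Then star deletions in $\K^1*\cdots*\K^n$ give a complex $\K$, containing each $\K^i$, for which $\mas_\mg$ is a single non-zero class. For a suitable multiwedge $\K(w)$, the corresponding ordinary Massey product is a single non-zero class. \qed
\end{theorem}

\begin{remark}
Over $\Z$, allow each $\rH^{p_i}(D_i)$ to be any cyclic group that maps onto $\Z/\ell$, for a fixed prime $\ell$. This includes $D_i=\mathbb{R}P^2$. The map $\psi$ still exists, and reduction modulo $\ell$ shows that the multigraded product is non-trivial. We make no claim about its indeterminacy in this case.
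\end{remark}

\subsection{The multiwedge cannot be omitted}

\begin{exmp}\label{ex:fail}
Let $\K^i$ be a pair of points $x_i,y_i$, with $\sigma_i=\{x_i\}$. Then the minimal non-faces of $\K$ are $x_iy_k$ for $i\leqslant k$, $(i,k)\neq(1,n)$. This is Limonchenko's complex, which the construction of \cite{GL} also produces. Take $a_i=t_{x_i}u_{y_i}$, $a_i'=t_{y_i}u_{x_i}$ and $c_i=u_{y_i}u_{x_i}$, with the defining system of Lemma~\ref{lem:model}. For $n\geqslant4$, the elements
\[
b=t_{x_1}u_{y_1}u_{y_2}u_{y_{n-1}},\qquad b'=t_{y_n}u_{x_n}u_{x_{n-1}}u_{x_2}
\]
are cocycles of degree $5$, the degree of $a_{1,2}$ and $a_{n-1,n}$. Add $bc_3\cdots c_k$ to $a_{1,k}$ for $2\leqslant k<n$, and add $\lambda b'$ to $a_{n-1,n}$, where $\lambda\in\kk$.

The equations in the first row hold as in \eqref{eq:model}, since $ba_k'=0$ for $k<n$. The others hold since $a_ib'=0$ for $i\geqslant2$. Every new term of the associated cocycle repeats $x_2$ or $y_{n-1}$, except for
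\[
\pm\lambda\,bc_3\cdots c_{n-2}b'=\pm\lambda\,a_1c_2\cdots c_{n-1}a_n'.
\]
So $\mas$ contains every multiple of the multigraded value, including $0$. The space $\cZ_\K$ is still non-formal, as $\langle\alpha_1,\alpha_2,\alpha_n\rangle$ is Baskakov's triple product.
\end{exmp}

No other choice of star deletions repairs this for $n=4$.

\begin{prop}\label{prop:eight}
Let $\kk$ be a field. Let $\K$ have vertex set $J_1\sqcup\cdots\sqcup J_4$, where each $J_s$ is a pair of non-adjacent vertices, and let $\alpha_s$ generate $\rH^0(\K_{J_s})$. If $\langle\alpha_1,\alpha_2,\alpha_3,\alpha_4\rangle$ is defined, then it contains $0$.
\end{prop}

\begin{proof}
Suppose that the product is non-trivial. For $n=4$ the equations \eqref{eq:ds} are linear in the entries with $i<k$. So we may take components to obtain a multigraded defining system.

Let $I$ consist of $J_1$ and one vertex from each of $J_2$ and $J_3$, and let $I'$ be its complement. Let $b,b'$ be $0$-cocycles of $\K_I,\K_{I'}$. Adding $b$ to $a_{1,2}$ and $b'$ to $a_{3,4}$ in a multigraded system changes the associated cocycle by $\bar bb'$. All other new products vanish because their multidegrees meet. So it suffices to find a multigraded system whose associated cocycle has the form $bb'$. In doing so we may rescale the classes. We may also reverse the order of the levels, replacing $\mu$ by $-\mu$.

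Write the levels as $\{h,h'\}$, $\{p,p'\}$, $\{l,l'\}$, $\{q,q'\}$. Call a vertex of $J_2$ \emph{loose} if it has a non-neighbour in $J_1$, and a vertex of $J_3$ loose if it has a non-neighbour in $J_4$. Since $\alpha_s\alpha_{s+1}=0$, both levels have loose vertices, and $F=\K_{J_2\cup J_3}$ is a forest. For any labelling we have the following.
\begin{itemize}
\item[$(*)$] If $hp$ and $lq$ are not edges, then $pl$ is an edge, and the components of $p$ and of $l$ in $F-pl$ each contain a neighbour of $h$ or of $q$.
\end{itemize}
Otherwise we get a solution as follows. Let $f$ be the indicator of $\{h,p,l,q\}$. Let $\mu_{2,3}$ be zero if $pl$ is not an edge, and $\pm$ the indicator of the offending component if it is. Let all other entries be zero.

By $(*)$, up to reversal, $J_2$ has a single loose vertex $p$, and one of the two cases below occurs. Consider the subspaces $C(v)\subset\kk^4$ of the solution that our system induces on levels $1,2,3$. The two subspaces on each level are distinct, so $C(p')=C(h)\cap C(h')$. If a loose vertex of $J_3$ is a leaf of $F$, then by $(*)$ each vertex of $J_1$ is adjacent to it or to $p$. Its subspace therefore lies in $C(p')$.

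(i) Suppose that $p$ is adjacent to both vertices of $J_3$. Either $p'$ has a neighbour in $J_3$ or the last observation applies. So we can label $J_3$ so that $C(l)\subset C(p')$. Since $C(p)=C(l)+C(l')\neq C(p')$, we can label $J_1$ so that $C(l')\not\subset C(h)$. Then $h$ is adjacent to neither $p$ nor $l'$.

Apply a triangular matrix to the solution on levels $2,3,4$ so that $\mu_{2,2}=\chi_p$, $\mu_{3,3}=\chi_{l'}$ and $\mu_{2,3}(p)=0$. As $\delta_{2,3}$ vanishes on $(p,l')$, $(p,l)$ and $(p',l)$, we get $\mu_{2,3}=\chi_{l'}$. The first row $\mu_{1,1}=\chi_h$, $\mu_{1,2}=\mu_{1,3}=0$ now completes a defining system, with associated cocycle $\chi_h\mu_{2,4}$. Take $I=\{h,h',p,l'\}$, $b=\chi_h$ and $b'=\mu_{2,4}|_{I'}$. The latter is a cocycle because $\mu_{2,2}$ and $\mu_{2,3}$ vanish on $I'$.

(ii) Suppose that $l$ is the only loose vertex of $J_3$ and that $pl$ is a component of $F$. By the observation on leaves and its reverse, $\delta_{2,3}$ vanishes on $(p',l)$ and $(p,l')$, as well as on $(p,l)$. Its alternating sum over the four pairs is non-zero, so $\delta_{2,3}(p',l')\neq0$. Hence $p'l'$ is not an edge, $l'$ has at most one neighbour in $J_1$, and $p'$ has at most one in $J_4$.

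Label so that $hp$ and $lq$ are not edges, and take $I=\{h,h',p,l'\}$. Let $b$ and $b'$ be the indicators of the components of $h$ in $\K_I$ and of $q$ in $\K_{I'}$. These components lie in $\{h,l'\}$ and $\{q,p'\}$. With $f$ the indicator of $\{h,p,l,q\}$, substitution shows that
\[
\mu_{1,2}=\mu_{3,4}=0,\quad\mu_{2,3}=\chi_l+\chi_{p'},\quad\mu_{1,3}=-b,\quad\mu_{2,4}=\chi_q-b'
\]
is a defining system. Its associated cocycle is the $1$-cochain $\chi_h(\chi_q-b')-b\chi_q$. This equals $\pm bb'$ because $p'l'$ is not an edge.
\end{proof}

\section{Massey products with prescribed indeterminacy}

Consider coloured graphs with $m\geqslant4$ levels. In the description of Section~\ref{sec:graphs}, the subspace at a vertex of level $1$ is the kernel of a covector $\lambda=(1,\lambda_1,\ldots,\lambda_m)$ with $\lambda_1=-f$. The subspace at a vertex of level $m$ is spanned by a vector $\xi=(\xi_0,\ldots,\xi_{m-1},1)$ with $\xi_{m-1}=f$. For two such vertices $\delta_{1,m}=\lambda\cdot\xi$, and this number is invariant under unitriangular matrices.

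\begin{prop}\label{prop:equations}
Let $m\geqslant4$ and let $S\subset\kk^r$ be Diophantine. There is a coloured graph $G$ with $m$ levels, a vertex $v_0$ of level $1$ and vertices $w_1,\ldots,w_r$ of level $m$, such that $S$ is the set of tuples $(\lambda(v_0)\cdot\xi(w_j))_{j}$ given by the solutions of $G$. The multigraded $m$-Massey product of $G$ is defined, even if $S$ is empty.
\end{prop}

\begin{proof}
We first construct constants. Start with a path having one vertex on each level, in order, with $f=0$. A solution assigns a flag to it. After applying a unitriangular matrix with zero superdiagonal, we may assume that this is the flag $C_s^0=\operatorname{span}(\varepsilon_s,\ldots,\varepsilon_m)$.

Suppose that a path $v_1\cdots v_m$ is forced to carry the flag $gC^0$, with $g$ unitriangular. Add a vertex of level $s$ with $f=g_{s-1,s}+c$, joined to $v_{s-1}$ and $v_{s+1}$ where these exist. Its subspace is forced to be $g(1+cE_{s-1,s})C_s^0$, where $E_{s-1,s}$ is a matrix unit. Replacing $v_s$ by it gives a path carrying $g(1+cE_{s-1,s})C^0$. The matrices $1+cE_{s-1,s}$ generate the unitriangular group. So we can build a graph with a unique normalised solution, in which any finite list of covectors and vectors of the above form appears. Every edge added from now on joins levels $1$ and $m$, so the multigraded product remains defined.

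Join each further vector to the constant $(1,0,\ldots,0)$, so that $\xi_0=0$. By joining it to other constants, we can impose any affine equations on $\xi_1,\ldots,\xi_{m-1}$. In the same way, force $\lambda_m=0$ for each further covector; we can then impose any affine equations on $\lambda_1,\ldots,\lambda_{m-1}$. Set the coordinates $3,\ldots,m-2$ to zero. We are left with triples $(\xi_1,\xi_2,\xi_{m-1})$ whose last entry is prescribed, and triples $[\lambda_1,\lambda_2,\lambda_{m-1}]$ whose first entry is prescribed. An edge says that two triples are orthogonal.

Call $(Y,X,1)$ a point, and write $*$ for an unconstrained entry. Joining two points to a new $[1,0,*]$ equates their $Y$-coordinates. Joining them to a new $[0,1,*]$ equates their $X$-coordinates. Using also points with $X=Y$, we can equate any two coordinates of points.

Now take a covector $[-1,A,B]$ with $A,B$ unconstrained. An edge to $(Y,X,1)$ imposes $Y=AX+B$. An edge to $(*,0,1)$ gives a point with first entry $B$. The path
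\[
[-1,A,B],\quad(*,1,0),\quad[-1,*,0],\quad(*,1,1)
\]
ends at a point with first entry $A$. Neither attachment restricts $A$ or $B$.

Represent each variable by the $Y$-coordinate of a point. We can thus impose any finite system of equations $z=z'z''+z'''$ and $z=c$ with $c\in\kk$. Every polynomial system takes this form after auxiliary variables are introduced. Let $w_j$ represent the $j$th coordinate of $S$, and let $v_0$ be the constant $(1,1,0,\ldots,0)$.
\end{proof}

One more level turns these numbers into the value of a Massey product.

\begin{cons}\label{cons:output}
Let $n\geqslant5$. Take $G$ from Proposition~\ref{prop:equations} with $m=n-1$, and renumber its levels $2,\ldots,n$. On level $1$, add a vertex $o$ with $f(o)=0$, joined to every vertex of $G$. Also add $h_1,\ldots,h_r$ with $f(h_j)=1$, and join $h_j$ to $v_0$ and $w_j$. Call the resulting graph $\K$, and let $\beta_j\in\rH^1(\K)$ be the class of $\chi_{h_jw_j}$.
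\end{cons}

\begin{prop}\label{prop:output}
The classes $\beta_j$ are linearly independent, and
\[
\mas_\mg=\{z_1\beta_1+\cdots+z_r\beta_r\mid z\in S\}.
\]
\end{prop}

\begin{proof}
The edges at $o$ and the edges $h_jv_0$ form a spanning tree that avoids every $h_jw_j$. This gives independence.

The rows $i\geqslant2$ of a multigraded defining system form a solution of $G$, and we may choose $\mu_{1,n}$ so that $\delta_{1,n}$ vanishes on the tree. Conversely, given a solution of $G$, we can choose $\mu_{1,2},\ldots,\mu_{1,n}$ in turn so that every $\delta_{1,k}$ vanishes on the tree.

In either situation $C(v)\subset C(o)$ for all $v\in G$. Forgetting $\xi_0$ is injective on $C(o)$ and takes $C(v)$ to its subspace in the solution of $G$. So every $\delta_{1,k}$ also vanishes on the edges of $G$. The remaining edges $h_jw_j$ occur only in $\delta_{1,n}$, and so we have a defining system in both situations.

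The covector $\lambda(o)-\lambda(h_j)$ begins with $(0,1)$ and vanishes on $C(v_0)$. It is therefore the covector of $v_0$ in $G$. As $\lambda(o)\cdot\xi(w_j)=0$, we get $-\delta_{1,n}(h_j,w_j)=\lambda(v_0)\cdot\xi(w_j)$, with the right side computed in $G$. Now apply Proposition~\ref{prop:equations}.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $n\geqslant5$ and let $S\subset\kk^r$ be non-empty. Then $S$ is Diophantine if and only if there are a simple polytope $P$, classes $\alpha_1,\ldots,\alpha_n$ and linearly independent classes $\beta_1,\ldots,\beta_r$ in $H^*(\cZ_P)$ with
\[
\mas=\{z_1\beta_1+\cdots+z_r\beta_r\mid z\in S\}.
\]
If $\kk$ is infinite, this is false for $n\leqslant4$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:output} and Lemma~\ref{lem:wedge} realise every non-empty Diophantine set. Conversely, the algebra $R(\K)$ has finite rank. So a defining system, together with a cochain showing that its value is $\sum_jz_j\beta_j$, is a solution of finitely many polynomial equations.

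For $n\leqslant4$, the defining systems with fixed $a_{i,i}$ form an affine space, and the value is a polynomial function on it. Restricting to a line through two systems shows that $S$ has either one element or infinitely many.
\end{proof}

By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, the Diophantine subsets of $\Z^r$ are exactly the recursively enumerable ones. In particular, solvability of polynomial equations in integers is undecidable.

\begin{cor}
Every non-empty recursively enumerable subset of $\Z^r$ is an integral $5$-Massey product in a moment-angle manifold. No algorithm decides whether a defined integral $4$-Massey product in a moment-angle manifold contains $0$.
\end{cor}

\begin{proof}
The first claim is a case of Theorem~\ref{thm:universal}. For the second, the multigraded product in Proposition~\ref{prop:equations} with $m=4$ contains $0$ exactly when $S\neq\varnothing$. That construction and the one in Lemma~\ref{lem:wedge} are effective.
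\end{proof}

\section{Massey products of every order in Pogorelov polytopes}

\subsection{Removing the other multidegrees}

The idea is that a component of a defining system in a wrong multidegree can be removed, provided that few vertices cannot disconnect the graph. Planar graphs always have vertices of small degree, so we ask this only of nested subsets. For a coloured graph, put $V_k=J_1\cup\cdots\cup J_k$ and $V_0=\varnothing$.

\begin{lemma}\label{lem:rigid}
Suppose that sets $T_k^j\subset V_k$, for $1\leqslant k\leqslant n$ and $0\leqslant j<n$, satisfy:
\begin{enumerate}
\item $T_k^j\subset T_k^{j-1}$ for $j\geqslant1$, and $T_k^j\cap V_{k-1}\subset T_{k-1}^j$ for $k\geqslant2$;
\item if $k\geqslant2$, $j\geqslant1$ and $|Z|\leqslant|V_{k-2}|$, then any two vertices of $T_k^j\setminus Z$ are joined by a path with vertices in $T_k^{j-1}\setminus Z$.
\end{enumerate}
If $0\in\mas$, then there are scalars $\mu_{i,k}(v)$ with $\mu_{s,s}=f$ such that each $\delta_{i,k}$, including $\delta_{1,n}$, vanishes on all edges inside $T_k^{n-1}\setminus V_{i-1}$.
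\end{lemma}

\begin{proof}
Take matrices $M(v)$ from Lemma~\ref{lem:flat}. Equation~\eqref{eq:flat} says that the operators $\pi_v-M(v)$ and $\pi_w-M(w)$ on $\Lambda^{\oplus(n+1)}$ commute. Let $Q$ be strictly upper triangular, with entries of the same degrees as those of $M(v)$. Conjugating all the operators by $1+Q$ replaces $M(v)$ by
\begin{equation}\label{eq:gauge}
(1+Q)^{-1}\bigl(M(v)(1+Q)-\pi_vQ\bigr).
\end{equation}
This preserves \eqref{eq:flat}, the degrees, and divisibility by $u_v$.

Let $m_{i,k}^L(v)$ be the coefficient of $u_L$ in $m_{i,k}(v)$. It is zero unless $v\in L$. Call $L$ \emph{bad} for $(i,k)$ if $L\subset V_k$ has the size of $J_i\cup\cdots\cup J_k$ but is a different set. By induction on $j=k-i$, we arrange that
\begin{equation}\label{eq:bad}
m_{i,k}^L(v)=0\quad\text{whenever $L$ is bad for $(i,k)$ and $v\in T_k^{k-i}$.}
\end{equation}
This holds for $j=0$.

Let $j\geqslant1$, let $L$ be bad for $(i,k)$, and let $vw$ be an edge in $L\cap T_k^{j-1}$. By \eqref{eq:flat}, the difference $m_{i,k}^L(w)-m_{i,k}^L(v)$ is a sum of terms
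\[
\pm\,m_{i,r}^{L'}(v)\,m_{r+1,k}^{L''}(w),\qquad L=L'\sqcup L'',
\]
and of such terms with $v,w$ exchanged. If $L''$ is bad for $(r+1,k)$, the second factor vanishes by induction. Otherwise $L''=J_{r+1}\cup\cdots\cup J_k$, so $L'\subset V_r$ is bad for $(i,r)$. Then either $v\notin L'$, or $v\in T_r^{j-1}$ by (1). In both cases the first factor vanishes.

The set $Z=V_k\setminus L$ has $|V_{i-1}|\leqslant|V_{k-2}|$ elements. So by (2), $m_{i,k}^L$ takes a constant value $c_{i,k}^L$ on $L\cap T_k^j$. Let $Q$ have $(i-1,k)$ entry $\sum_{L\text{ bad}}c_{i,k}^Lu_L$ when $k-i=j$, and zero entries elsewhere. Then \eqref{eq:gauge} fixes the entries with $k-i<j$ and subtracts $\pi_vQ$ from those with $k-i=j$. This completes the induction.

Let $\mu_{i,k}(v)$ be the coefficient of $u_{J_i}\cdots u_{J_k}$ in $m_{i,k}(v)$. Take the coefficient of this monomial in \eqref{eq:flat}, for an edge inside $T_k^{n-1}\setminus V_{i-1}$. The terms with bad $L''$ vanish by \eqref{eq:bad}. What remains is $\delta_{i,k}=0$.
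\end{proof}

\subsection{A family of planar graphs}

Let $\Gamma_n$ be the graph on $x_1,y_1,\ldots,x_n,y_n$ with the edge $x_1y_n$ and the edges
\[
x_1x_k,\qquad y_{k-1}x_k,\qquad y_{k-1}y_k\qquad(2\leqslant k\leqslant n).
\]
It is a fan with apex $x_1$ over the path $y_1\cdots y_n$, with all spokes but the last subdivided. In particular it is planar. We enlarge its vertices until Lemma~\ref{lem:rigid} applies.

\begin{defn}
Let $A$ be a non-empty ordered set and let $N\geqslant1$. The \emph{sheet} $\mathcal S$ with \emph{terminals} $A$ and parameter $N$ is a graph with rows $0,\ldots,nN$. Row $0$ is $A$ and has no edges. Row $\rho+1$ is a path, divided into consecutive segments of $3N$ vertices, one for each vertex of row $\rho$ in order. Each vertex of row $\rho$ is joined to every third vertex of its segment; these are its $N$ children. Let $\mathcal S^j$ be the union of the rows $0,\ldots,(n-j)N$.
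\end{defn}

\begin{lemma}\label{lem:sheet}
If $1\leqslant j<n$ and $|Z|<N$, then any two vertices of $\mathcal S^j\setminus Z$ are joined by a path in $\mathcal S^{j-1}\setminus Z$. Cycles in $\mathcal S$, and paths between distinct terminals, have length at least $5$.
\end{lemma}

\begin{proof}
One of the $N$ rows of $\mathcal S^{j-1}\setminus\mathcal S^j$ misses $Z$. From a vertex of $\mathcal S^j\setminus Z$ there are $N$ descending paths to that row, disjoint except at their start. One of them misses $Z$, which proves the first claim.

A cycle, or a path between terminals, enters and leaves its deepest row at two distinct children. These are at least three steps apart in the row.
\end{proof}

\begin{cons}\label{cons:planar}
Put $X_1=\{x_1\}$, $Y_1=A_1=B_1=\{y_1\}$, $J_1=\{x_1,y_1\}$ and $N_1=1$. For $k=2,\ldots,n$ in turn, put $N_k=|V_{k-1}|+1$ and attach two sheets with parameter $N_k$:
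\begin{itemize}
\item a sheet $\cX_k$ with terminals $\{x_1\}\cup A_{k-1}$;
\item a sheet $\cY_k$ with terminals $B_{k-1}\cup A_k\cup B_k$ if $k<n$, where $A_k,B_k$ are disjoint sets of $N_k$ new vertices, and with terminals $B_{n-1}\cup\{x_1\}$ if $k=n$.
\end{itemize}
Let $X_k$ and $Y_k$ be the sets of new vertices of $\cX_k$ and $\cY_k$. Put $J_k=X_k\cup Y_k$. For every $k\geqslant1$, let $f=1$ on $X_k$ and $f=0$ on $Y_k$. Call this coloured graph $G_n$.

We order the terminals so that $G_n$ is planar. In a plane drawing of $\Gamma_n$, replace $x_k$ and $y_k$, $k\geqslant2$, by small discs. Replace each edge by parallel arcs, one for each terminal shared along it. Draw $\cX_k$ and $\cY_k$ in their discs, with row $0$ at the ends of the arcs, and contract the arcs. By Lemma~\ref{lem:sheet}, $G_n$ has girth at least $5$.
\end{cons}

\begin{prop}\label{prop:defined}
The product $\mas\subset H^*(\cZ_{G_n})$ is defined.
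\end{prop}

\begin{proof}
Put $\mu_{i,k}(v)=(-1)^{k-i}$ for $v\in X_i$, and $\mu_{i,k}(v)=0$ otherwise. Then $\delta_{i,k}$ vanishes on edges inside a level. On an edge from $Y_{t-1}$ to $J_t$, each of its terms is zero. For $w\in X_t$ with $2\leqslant t\leqslant k$,
\[
\delta_{1,k}(x_1,w)=-(-1)^{k-1}-(-1)^{t-2}(-1)^{k-t}=0.
\]
The remaining edges join $x_1$ to $Y_n$, and they occur only in $\delta_{1,n}$.
\end{proof}

\begin{prop}\label{prop:nontrivial}
The product $\mas\subset H^*(\cZ_{G_n})$ does not contain $0$.
\end{prop}

\begin{proof}
Put $T_1^j=J_1$ and $\cY_1^j=\{y_1\}$. For $k\geqslant2$ put
\[
T_k^j=\cX_k^j\cup\cY_k^j\cup\cY_{k-1}^j.
\]
Then $T_k^j\cap V_{k-1}=\{x_1\}\cup\cY_{k-1}^j$, which gives condition (1) of Lemma~\ref{lem:rigid}. If $|Z|\leqslant|V_{k-2}|$, then $|Z|<N_{k-1}\leqslant N_k$. So Lemma~\ref{lem:sheet} applies to each sheet involved. Also $Z$ contains neither $A_{k-1}$ nor $B_{k-1}$, and these sets link the three parts of $T_k^j$. This gives condition (2).

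Suppose that the product contains $0$, and take scalars from Lemma~\ref{lem:rigid}. For $k\geqslant2$, let $X_k^\circ$ be row $1$ of $\cX_k$. Let $Y_k^\circ$ be row $1$ of $\cY_k$, together with $A_k\cup B_k$ if $k<n$, and let $Y_1^\circ=\{y_1\}$. The sets $X_k^\circ$, $Y_k^\circ$ and $Y_{k-1}^\circ$ lie in $T_k^{n-1}$. Each is connected and contained in one level, so $\mu_{i,k}$ is constant on it. We write $x_k$ and $y_k$ for any vertices of $X_k^\circ$ and $Y_k^\circ$.

There are edges from $Y_{k-1}^\circ$ to both $X_k^\circ$ and $Y_k^\circ$. Subtracting their equations gives
\[
\mu_{i,k}(x_k)=\mu_{i,k}(y_k)+\mu_{i,k-1}(y_{k-1})\qquad(i<k),
\]
while $\mu_{k,k}(x_k)=\mu_{k,k}(y_k)+1$. Substitute this in the equation of an edge from $x_1$ to $X_k^\circ$. We obtain
\[
0=\delta_{1,k}(x_1,x_k)=\delta_{1,k}(x_1,y_k)+\delta_{1,k-1}(x_1,y_{k-1}).
\]
Since $\delta_{1,1}(x_1,y_1)=-1$, it follows that $\delta_{1,n}(x_1,y_n)=(-1)^n$. But $T_n^{n-1}$ contains an edge from $x_1$ to $Y_n^\circ$, on which $\delta_{1,n}$ vanishes. This is a contradiction.
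\end{proof}

\subsection{From graphs to polytopes}

By Steinitz's theorem, every triangulation of $S^2$ is dual to a simple $3$-polytope. By the theorem of Pogorelov and Andreev, this polytope is Pogorelov exactly when the triangulation is flag and has no chordless $4$-cycle; see \cite{BEMPP}.

\begin{lemma}\label{lem:sphere}
Every planar graph of girth at least $5$ is a full subcomplex of a flag triangulation of $S^2$ with no chordless $4$-cycle.
\end{lemma}

\begin{proof}
By adding long paths inside faces, we may assume that the graph is $2$-connected. Each face is then bounded by a cycle $v_1\cdots v_\ell$ with $\ell\geqslant5$. Insert concentric cycles $r_1\cdots r_{2\ell}$ and $s_1\cdots s_{2\ell}$, and a central vertex. Join $v_i$ to $r_{2i-1},r_{2i},r_{2i+1}$, join $r_j$ to $s_j,s_{j+1}$, and join every $s_j$ to the centre. Indices are read cyclically.

In this triangulated disc every $3$-cycle bounds a triangle. Two non-adjacent vertices have at most two common neighbours, and if there are two they are adjacent. So the disc has no chordless $4$-cycle.

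A cycle of length at most $4$ in the sphere has a new vertex, by the girth assumption. If it does not lie in one disc, it contains a path of length $2$ or $3$ through the interior of a disc, between distinct boundary vertices. The ends of such a path are consecutive on the boundary. The edge between them must be a chord, since otherwise the cycle would lie in that disc. So every $3$-cycle bounds a triangle and every $4$-cycle has a chord. As the sphere is not the boundary of a tetrahedron, it is flag. No simplex has been added on the original vertices.
\end{proof}

Apply Lemma~\ref{lem:sphere} to the disjoint union of $G_3,\ldots,G_n$. Non-trivial products persist from full subcomplexes, so Propositions~\ref{prop:defined} and~\ref{prop:nontrivial} give the following.

\begin{theorem}\label{thm:pogorelov}
For every $n\geqslant3$ there is a $3$-dimensional Pogorelov polytope $P$ such that $H^*(\cZ_P)$ has a non-trivial $k$-Massey product for each $3\leqslant k\leqslant n$, over $\Z$ and over every field. \qed
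\end{theorem}

The dimension cannot be lowered. The moment-angle manifold of a polygon is $S^5$ or a connected sum of products of two spheres~\cite{McG}, and so it is rationally formal. Our polytopes have facets with very many sides, and we do not know whether fullerenes also give non-trivial products of every order.

\end{document}
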